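\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Rigidity of the lightcone]{A short proof of the rigidity of the lightcone under semisimple actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bekkara, Frances and Zeghib: if a semisimple Lie group with finite center and no $SL(2,\R)$-factor acts non-properly and locally faithfully by isometries of a lightlike manifold, then one of its orbits is the product of a Minkowski lightcone and a Riemannian manifold. No classification result is used.
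\end{abstract}

\maketitle

\section{Introduction}

A {\bf lightlike} metric on a manifold $M$ is a smooth field $h$ of positive semi-definite symmetric bilinear forms whose kernel at every point is a line. Such metrics appear on the degenerate submanifolds of a Lorentz manifold, and in particular on degenerate orbits of its isometry group. They need not be rigid: the isometries of $\R\times\R^m$, with the metric pulled back from $\R^m$, form an infinite-dimensional group.

\subsection{The basic example}
Let $Q$ be a quadratic form of signature $-+\dots+$ on $\R^{1+n}$. The {\bf lightcone} $Co^n$ is one of the two components of $\{Q=0\}\setminus\{0\}$, with the lightlike metric induced by $Q$. The group $SO_0(1,n)$ acts on it isometrically and transitively, with non-compact stabilizers.

\subsection{Statement of the result}
Acting groups and manifolds are understood to be connected, and actions smooth. An action of $G$ on $M$ is {\it locally faithful} if its kernel is discrete. Call $x\in M$ a {\it non-proper point} if there are sequences $x_k\to x$ in $M$ and $g_k\to\infty$ in $G$ such that $g_kx_k$ converges. The action is {\it non-proper} exactly when such a point exists.

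The following is the main theorem of Bekkara, Frances and Zeghib \cite[Theorem 1.3]{BFZ}; see also their announcement \cite{BFZ1}.

\begin{theorem}\label{main}
Let $G$ be a non-compact semisimple Lie group with finite center and no factor locally isomorphic to $SL(2,\R)$. Suppose that $G$ has a locally faithful, isometric, non-proper action on a lightlike manifold $(M,h)$. After replacing $G$ by a finite cover, we have:
\begin{itemize}
\item $G=H\times H'$, with $H$ locally isomorphic to $O(1,n)$ for some $n\geq3$;
\item some orbit is equivariantly isometric to a metric product $Co^n\times N$, where $N$ is a Riemannian homogeneous space of $H'$, and $H\times H'$ acts factor by factor.
\end{itemize}
\end{theorem}

In \cite{BFZ} the orbit is described up to homothety and finite covering. The proof below gives the slightly sharper form above, for the orbit of any non-proper point.

\subsection{Earlier work and method}
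The subject goes back to Kowalsky's study of non-proper actions on Lorentz manifolds \cite{Kow}, continued in \cite{ADZ} and \cite{DMZ}. Deffaf, Melnick and Zeghib \cite{DMZ} identified the non-proper degenerate orbits of $O(1,n)$ in a Lorentz manifold as lightcones. Theorem \ref{main} dispenses with the ambient Lorentz metric.

The only earlier proof we know is that of \cite{BFZ}. It first produces an isotropic split element, using the Jacobson--Morozov theorem, the list of homogeneous spaces of $SL(2,\R)$, and two applications of Kowalsky's argument. It then reduces to transitive actions of simple groups, excludes higher rank by means of the Dynkin diagram, and eliminates the rank one groups other than $O(1,n)$. Finally it recovers the product from a description of the isometries of the cone.

Our proof needs Kowalsky's argument once, to find a nilpotent element $Y$ in a stabilizer, and none of the other steps. We work directly in the semisimple Lie algebra $\g$, with a Cartan decomposition $\g=\mathfrak k\oplus\p$. The point is that {\it the isotropic elements of $\p$ form a single line}. This forces a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, and it also determines the brackets of the ideal generated by $\g_1$, which are those of $\so(1,n)$.

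The preparatory material is largely borrowed. Lemma \ref{nilpotent} is Kowalsky's argument, in the form used in \cite{ADZ,DMZ,BFZ}. Proposition \ref{key} adapts Lemmas 2.4, 3.5 and 3.7 of \cite{BFZ}. The inclusion $[\s_x,\s_x]\subset\g_x$ which it contains, and its use to put eigenvectors into the stabilizer, appear for orbits in Lorentz manifolds in \cite[\S\S3--4]{DMZ}. The simplification lies in \S\ref{proof}.

\section{Preliminaries}

From now on $G$ and $(M,h)$ are as in Theorem \ref{main}.

\subsection{Notation for semisimple groups}
The structure theory we need consists of the Cartan decomposition $\g=\mathfrak k\oplus\p$, the root space decomposition under a maximal abelian subspace $\mathfrak a\subset\p$, and the equality $G=K\exp(\mathfrak a)K$. Here $K=\exp\mathfrak k$ is compact because the center of $G$ is finite. See \cite[Chapters VI--VII]{Knapp}.

Let $\Theta$ be the Cartan involution and $B$ the Killing form. Put
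\[
U^*=-\Theta U,\qquad \langle U,W\rangle=B(U,W^*).
\]
This is a Euclidean scalar product on $\g$, for which the adjoint of $\ad U$ is $\ad U^*$. We have $[U,W]^*=[W^*,U^*]$ and $\p=\{U: U^*=U\}$. Thus $[E,E^*]\in\p$ for every $E$, and taking adjoints gives
\begin{align}
\langle [E,E^*],U\rangle&=\langle [U,E],E\rangle,\label{id1}\\
\langle [[E,E^*],U],U\rangle&=|[E^*,U]|^2-|[E,U]|^2.\label{id2}
\end{align}

For $A\in\g$ and $t\in\R$, let $\g_t(A)$ be the largest $\ad A$-invariant subspace on which all complex eigenvalues of $\ad A$ have real part $t$. Then $\g=\bigoplus_t\g_t(A)$ and $[\g_t(A),\g_u(A)]\subset\g_{t+u}(A)$. Every $\ad A$-invariant subspace is the sum of its intersections with the $\g_t(A)$. An element $E$ is called {\it nilpotent} if $\ad E$ is. This is the case for all elements of $\bigoplus_{t>0}\g_t(A)$ and of $\bigoplus_{t<0}\g_t(A)$.

The next fact goes back to Lie.

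\begin{lemma}\label{codim}
A real semisimple Lie algebra $\g$ with no factor $\mathfrak{sl}(2,\R)$ has no subalgebra of codimension one.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be such a subalgebra, and $\R E$ its $B$-orthogonal. Then $[\mathfrak b,E]\subset\R E$ and $\g=\mathfrak b\oplus\R E^*$. So $[\g,E]$ lies in the span $\mathfrak j$ of $E$, $E^*$ and $[E,E^*]$. The same holds for $[\g,E^*]$, by applying $*$, and then for $[\g,[E,E^*]]$, by the Jacobi identity. Hence $\mathfrak j$ is a non-zero ideal of dimension at most $3$, which can only be $\so(3)$. But $\mathfrak j\cap\mathfrak b$ is a $2$-dimensional subalgebra, and $\so(3)$ has none.
\end{proof}

\subsection{The isotropic subalgebra}
For $U\in\g$ and $x\in M$, put $U_x=\frac{d}{dt}\big|_{t=0}\exp(tU)x$ and $q_x(U,W)=h_x(U_x,W_x)$. The forms $q_x$ on $\g$ are positive semi-definite, depend continuously on $x$, and satisfy
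\begin{equation}\label{equiv}
q_{gx}(\Ad(g)U,\Ad(g)W)=q_x(U,W).
\end{equation}
Let $\s_x=\{U:q_x(U,U)=0\}$ be the kernel of $q_x$; its elements are called {\it isotropic} at $x$. Let $\g_x$ be the Lie algebra of the stabilizer $G_x$. Since $\ker h_x$ is a line,
\[
\g_x\subset\s_x\quad\text{and}\quad\dim\s_x/\g_x\leq1.
\]
By \eqref{equiv}, $\ad\g_x$ is skew-symmetric for $q_x$. It therefore preserves $\s_x$, and acts on the Euclidean space $\g/\s_x$ by skew-symmetric maps. The bound on the dimension gives $[\s_x,\s_x]=[\g_x,\s_x]$, so $\s_x$ is a subalgebra.

\subsection{Non-proper points}

\begin{lemma}\label{nilpotent}
If $x$ is a non-proper point, then $\g_x$ contains a non-zero nilpotent element.
\end{lemma}

\begin{proof}
Take $x_k$ and $g_k$ as in the definition, and write $g_k=l_k\exp(A_k)r_k$ with $l_k,r_k\in K$ and $A_k\in\mathfrak a$. Then $|A_k|\to\infty$. Passing to a subsequence, assume that $l_k$ converges, $r_k\to r$ and $A_k/|A_k|\to A$. The points $y_k=r_kx_k$ tend to $y=rx$, and the points $z_k=\exp(A_k)y_k$ also converge. If $U$ belongs to the root space of a root $\alpha$ with $\alpha(A)<0$, then by \eqref{equiv}
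\[
q_y(U,U)=\lim q_{y_k}(U,U)=\lim e^{2\alpha(A_k)}q_{z_k}(U,U)=0.
\]
So $\s_y$ contains $\mathfrak n=\bigoplus_{t<0}\g_t(A)$. This space is non-zero and complementary to the subalgebra $\bigoplus_{t\geq0}\g_t(A)$, hence $\dim\mathfrak n\geq2$ by Lemma \ref{codim}. It follows that $\mathfrak n\cap\g_y\neq0$, and we conclude by applying $\Ad(r^{-1})$.
\end{proof}

\section{A key fact on stabilizers}

\begin{proposition}\label{key}
The following hold at every $x\in M$.
\begin{enumerate}
\item[(a)] If $A\in\g_x$, every eigenvalue of $\ad A$ has real part zero.
\item[(b)] $[\s_x,\s_x]\subset\g_x$, and $\dim(\s_x\cap\p)\leq1$.
\item[(c)] If $E\in\g_x$ is nilpotent, then $[E,\g]\subset\s_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As $\ad A$ is skew-symmetric on $\g/\s_x$, the spaces $\g_t(A)$ with $t\neq0$ lie in $\s_x$. So does the subalgebra they generate, which is an ideal because $\g_0(A)$ normalizes it. If (a) fails, some simple factor $\f$ of $\g$ meets one of these spaces non-trivially. Then $\f$ is non-compact and $\f\subset\s_x$. Lemma \ref{codim}, applied to $\f\cap\g_x\subset\f$, gives $\f\subset\g_x$.

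Thus $\f$ acts on $T_xM$, preserving $h_x$. Being simple and non-compact, it acts trivially on the line $\ker h_x$ and on the Euclidean space $T_xM/\ker h_x$. Its image in $\mathfrak{gl}(T_xM)$ is then abelian, hence zero. So the closure $C$ of $\exp(\f\cap\mathfrak k)$, a compact group of positive dimension, fixes $x$ with trivial derivative. Since $C$ preserves a Riemannian metric and $M$ is connected, $C$ acts trivially on $M$. This contradicts local faithfulness.

(b) Each $A\in\g_x$ acts on $\s_x/\g_x$ by a real scalar, which is zero by (a). Hence $[\s_x,\s_x]=[\g_x,\s_x]\subset\g_x$. For $A\in\p$ the map $\ad A$ is symmetric, so (a) also gives $\g_x\cap\p=0$, whence the second assertion.

(c) On $\g/\s_x$, the map $\ad E$ is nilpotent and skew-symmetric, hence zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix a non-proper point $x$, and write $\s=\s_x$ and $q=q_x$. Lemma \ref{nilpotent} provides a nilpotent $Y\neq0$ in $\g_x$. Set $X=[Y,Y^*]$. Then $X\neq0$, since a nilpotent operator commuting with its adjoint vanishes. By Proposition \ref{key}(b) and (c),
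\begin{equation}\label{line}
\s\cap\p=\R X .
\end{equation}
The spaces $\g_t=\g_t(X)$ are the eigenspaces of the symmetric map $\ad X$. They satisfy $\g_t^*=\g_{-t}$, and $\s=\bigoplus_t(\s\cap\g_t)$ because $X\in\s$.

\subsection{The factor $\so(1,n)$}\

\medskip
\noindent\textbf{Step 1}: {\it The map $\ad X$ has exactly one positive eigenvalue $t$. Moreover $\g_t\subset\s$ and $\s\cap\g_{-t}=0$.}

\begin{proof}
By \eqref{id1}, $\langle[X,Y],Y\rangle=|X|^2>0$. As $Y\in\s$, it follows that $\s\cap\g_t\neq0$ for some $t>0$.

Consider any $t>0$ and any non-zero $E\in\s\cap\g_t$. The element $E=t^{-1}[X,E]$ is nilpotent and lies in $[\s,\s]\subset\g_x$. By Proposition \ref{key}(c), \eqref{line} and \eqref{id1},
\begin{equation}\label{EE}
[E,\g]\subset\s\qquad\text{and}\qquad [E,E^*]=cX,\quad c=t\,|E|^2/|X|^2>0 .
\end{equation}
Identity \eqref{id2} now reads
\[
|[E^*,U]|^2-|[E,U]|^2=cu\,|U|^2\qquad(U\in\g_u).
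\]
So for every $u>0$, $\ad E^*$ is injective on $\g_u$ and $\ad E$ is injective on $\g_{-u}$.

The first injectivity says that the adjoint map $\ad E:\g_{u-t}\to\g_u$ is onto. Hence $\g_u\subset\s$ for all $u>0$. If $F\in\s\cap\g_{-u}$, then $F+F^*\in\s\cap\p\subset\g_0$, so $F=0$. Hence $\s\cap\g_{-u}=0$ for all $u>0$.

We may now take for $t$ the smallest positive eigenvalue. For $u>t$, the map $\ad E$ injects $\g_{-u}$ into $\s\cap\g_{t-u}=0$. Thus $\g_u=\g_{-u}^*=0$.
\end{proof}

Rescale $X$ so that $t=1$, and put $V=\g_1$ and $V^*=\g_{-1}$. Then $\g=V^*\oplus\g_0\oplus V$, the subspaces $V$ and $V^*$ are abelian, and
\[
\h=V^*\oplus\h_0\oplus V,\qquad\text{where }\h_0=[V,V^*],
\]
is an ideal of $\g$. By Step 1 and \eqref{EE}, $\s\cap\h=\h_0\oplus V$. Give $V$ the scalar product $E\cdot F=\langle E,F\rangle/|X|^2$, and identify it with the Euclidean space $\R^{n-1}$, where $n=\dim V+1$. We realize $\so(1,n)$ as the orthogonal algebra of
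\[
Q(v)=-2v_0v_n+v_1^2+\dots+v_{n-1}^2 .
\]

\medskip
\noindent\textbf{Step 2}: {\it The adjoint action on $V$ identifies $\h_0$ with $\R\,\mathrm{Id}\oplus\so(V)$. For $E,F\in V$, $a\in\R$ and $R\in\so(V)$, the formula
\begin{equation}\label{matrix}
F^*+(a\,\mathrm{Id}+R)+E\ \longmapsto\
\begin{pmatrix} a&E^T&0\\ F&R&E\\ 0&F^T&-a\end{pmatrix}
\end{equation}
defines an isomorphism $\h\to\so(1,n)$.}

\begin{proof}
By \eqref{EE}, $[E,E^*]=(E\cdot E)X$ for all $E\in V$. Polarizing, we get $[E,F^*]+[F,E^*]=2(E\cdot F)X$. We claim that for $E,F,U\in V$,
\begin{equation}\label{triple}
[[E,F^*],U]=(E\cdot F)U+(F\cdot U)E-(E\cdot U)F .
\end{equation}
This follows from the classical ``braid lemma'' behind the uniqueness of the Levi-Civita connection. The difference of the two sides is skew-symmetric in $(E,F)$, by the polarized identity. It is symmetric in $(E,U)$, by the Jacobi identity and $[E,U]=0$. So it changes sign under a cyclic permutation of $(E,F,U)$. That permutation has order $3$, so the difference vanishes.

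By \eqref{triple}, the image of $\h_0$ in $\mathfrak{gl}(V)$ is $\R\,\mathrm{Id}\oplus\so(V)$. If $A\in\h_0$ acts trivially on $V$, then $\langle A,[E,F^*]\rangle=\langle[A,F],E\rangle=0$ for all $E,F\in V$, so $A=0$. Thus \eqref{matrix} is a linear bijection onto $\so(1,n)$, and it turns $*$ into transposition. Multiplying matrices shows that it preserves the brackets within $\h_0\oplus V$; by transposition, it preserves those within $V^*\oplus\h_0$. Finally, the commutator of the matrices of $E$ and $F^*$ is
\[
\operatorname{diag}(E\cdot F,\ EF^T-FE^T,\ -E\cdot F),
\]
which is the matrix of $[E,F^*]$ by \eqref{triple}.
\end{proof}

Since $\so(1,2)\cong\mathfrak{sl}(2,\R)$, we have $n\geq3$.

\subsection{The orbit}
Identify $\h$ with $\so(1,n)$ through \eqref{matrix}, and let $\h'$ be the complementary ideal of $\g$.

\medskip
\noindent\textbf{Step 3}: {\it There is a non-zero null vector $o=(o_0,0,\dots,0)\in\R^{1+n}$ such that}
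\begin{enumerate}
\item[(i)] {\it $\g_x\cap\h=\{U\in\h:Uo=0\}$, and $q(U,U)=Q(Uo)$ for $U\in\h$;}
\item[(ii)] {\it $q(\h,\h')=0$, and $\s\cap\h'=\g_x\cap\h'$.}
\end{enumerate}

\begin{proof}
(i) An element of $\s\cap\h=\{F=0\}$ acts on $V$ by $a\,\mathrm{Id}+R$, whose eigenvalues have real part $a$. If it lies in $\g_x$, then $a=0$ by Proposition \ref{key}(a). As $\dim\s/\g_x\leq1$, we get $\g_x\cap\h=\{F=0,\ a=0\}$. In particular $\so(V)\subset\g_x$. The scalar product induced by $q$ on $\h/(\s\cap\h)\cong V^*$ is therefore $\so(V)$-invariant, so it equals $o_0^2\,F\cdot F$ for some $o_0>0$. Since $Uo=o_0(a,F,0)$, both assertions follow.

(ii) For $R\in\so(V)$, $F\in V$ and $W\in\h'$, we have
\[
q([R,F^*],W)=-q(F^*,[R,W])=0.
\]
The brackets $[R,F^*]$ span $V^*$, as $\dim V\geq2$, and $\h_0\oplus V\subset\s$. Hence $q(\h,\h')=0$. If $W\in\s\cap\h'$, then $W+aX\in\g_x$ for some $a\in\R$, because $\s=\g_x\oplus\R X$. This element acts on $V$ by $a\,\mathrm{Id}$, so again $a=0$.
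\end{proof}

Let $H$ be the simply connected group with Lie algebra $\h$. As $n\geq3$, it is a double cover of $SO_0(1,n)$, and its center is finite. Let $H'\subset G$ be the connected subgroup with Lie algebra $\h'$. The kernel of the covering $H\times H'\to G$ projects injectively into the center of $H$, so it is finite. We replace $G$ by $H\times H'$.

Take for $Co^n$ the half of the null cone containing $o$, and write $Co^n=H/L$, where $L$ is the stabilizer of $o$. Put $L'=G_x\cap H'$.

\medskip
\noindent\textbf{Step 4}: {\it $G_x=L\times L'$.}

\begin{proof}
The cone $Co^n\cong\R\times S^{n-1}$ is simply connected, so $L$ is connected. Its Lie algebra is $\g_x\cap\h$, so $L\subset G_x$.

Now let $(g,g')\in G_x$. Then $\Ad(g)$ preserves both $\g_x\cap\h$ and $q|_{\h}$. The first property shows that $go$ is annihilated by $\g_x\cap\h\supset V$. By \eqref{matrix}, this forces $go=\lambda o$, and $\lambda>0$ since $go\in Co^n$. The second property gives, for all $U\in\h$,
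\[
Q(Uo)=Q(g^{-1}Ug\,o)=\lambda^2Q(Uo).
\]
Hence $\lambda=1$. So $g\in L\subset G_x$, and then $g'\in L'$.
\end{proof}

\subsection{End of the proof}
By Step 4, the orbit $Gx$ is equivariantly diffeomorphic to $Co^n\times N$, where $N=H'/L'$. The form $q|_{\h'}$ is $\Ad(L')$-invariant, and by Step 3(ii) its kernel is the Lie algebra of $L'$. It thus defines an $H'$-invariant Riemannian metric on $N$. By Step 3, the product metric on $Co^n\times N$ and the metric induced by $h$ agree at $x$. Both are $G$-invariant, so they agree on the whole orbit. \qed

\begin{thebibliography}{9}

\bibitem{ADZ} A. Arouche, M. Deffaf, A. Zeghib, {\it On Lorentz dynamics: from group actions to warped products via homogeneous spaces}, Trans. Amer. Math. Soc. {\bf 359} (2007), 1253--1263.

\bibitem{BFZ1} E. Bekkara, C. Frances, A. Zeghib, {\it On lightlike geometry: isometric actions, and rigidity aspects}, C. R. Math. Acad. Sci. Paris {\bf 343} (2006), 317--321.

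\bibitem{BFZ} E. Bekkara, C. Frances, A. Zeghib, {\it Actions of semisimple Lie groups preserving a degenerate Riemannian metric}, Trans. Amer. Math. Soc. {\bf 362} (2010), 2415--2434. Numbering as in arXiv:0711.2746.

\bibitem{DMZ} M. Deffaf, K. Melnick, A. Zeghib, {\it Actions of noncompact semisimple groups on Lorentz manifolds}, Geom. Funct. Anal. {\bf 18} (2008), 463--488. Numbering as in arXiv:math/0601165.

\bibitem{Knapp} A. W. Knapp, {\it Lie groups beyond an introduction}, 2nd ed., Progress in Mathematics {\bf 140}, Birkh\"auser, 2002.

\bibitem{Kow} N. Kowalsky, {\it Noncompact simple automorphism groups of Lorentz manifolds and other geometric manifolds}, Ann. of Math. (2) {\bf 144} (1996), 611--640.

\end{thebibliography}

\end{document}
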